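\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title[The minimal genus of non-negative classes]{The minimal genus of non-negative classes in elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that on every minimal elliptic surface with positive Euler number the adjunction inequality is sharp for all non-torsion homology classes of non-negative self-intersection. Multiple fibres, a base of any genus and $b_2^+=1$ are allowed. For $b_2^+>1$ we also determine the minimal genus in a range of negative self-intersections.
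\end{abstract}

\maketitle

\section{Introduction}

Every second homology class $A$ of a closed oriented 4-manifold is represented by a connected embedded surface, and it has been known since Kervaire and Milnor \cite{KeM} that this surface cannot always be a sphere, even if the manifold is simply-connected. Let $g(A)$ denote the smallest possible genus. Seiberg-Witten theory bounds $g(A)$ from below through the adjunction inequality. It then remains to decide whether a surface of that genus exists. Surveys of this problem are \cite{La, DL1}.

For minimal elliptic surfaces with positive Euler number the following was known. The bound is attained for all classes of non-negative square in the $K3$ surface \cite{La} and, modulo torsion, in the Enriques surface \cite{DHL}. Hamilton \cite{Ham} proved that it is attained in $E(n)$, $n\geq 2$, for non-zero classes of square at least $-2$ that are orthogonal to the canonical class $K$. In $E(n)_{p,q}$ he proved this for classes of square $-2$ orthogonal to $K$, and for non-negative classes orthogonal to $K$ and to one further class. Outside $K^\perp$ there are classes represented by complex curves and particular examples as in \cite{SS}. There are also results for sufficiently large multiples of classes of positive square: see \cite{LL1} for $b_2^+=1$, and combine the symplectic cone found in \cite{DL2} with Donaldson's theorem \cite{Don} for $b_2^+>1$. We remove all of these restrictions.

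\begin{thm}\label{main}
Let $X$ be a minimal elliptic surface with positive Euler number. Then every non-torsion class $A\in H_2(X;\Z)$ with $A^2\geq 0$ satisfies
\begin{equation}\label{formula}
g(A)=1+\tfrac12\left(A^2+|K\cdot A|\right).
\end{equation}
\end{thm}

This includes all $E(n)_{p,q}$ with $n\geq 2$ and the Dolgachev surfaces. The assumption on the Euler number is needed, since \eqref{formula} fails for some classes of square zero in products $\Sigma_h\times T^2$ \cite{Na}.

For $b_2^+>1$ we can go below zero. Let $12n$ be the Euler number, $F$ the class of a general fibre and $k$ a primitive class of which $F$ is a positive multiple modulo torsion. We call $A$ {\em primitive modulo $k$} if its image in $H_2(X;\Z)/(\text{torsion}+\Z k)$ is primitive. Put $\mu(d)=d$ for $0\leq d\leq 9$. For $d\geq 10$ put $\mu(d)=8$ if $d$ is even and $\mu(d)=7$ if $d$ is odd.

\begin{thm}\label{negative}
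Suppose in addition that $b_2^+(X)>1$. Then \eqref{formula} holds for all classes with $A^2=-1$ or $A^2=-2$. If $n\geq 2$ and $A$ is primitive modulo $k$, then it holds whenever
\[
A^2\geq -2-(n-2)\,\mu(|A\cdot F|).
\]
\end{thm}

For $X=E(n)$ and $|A\cdot F|\leq 9$ the last inequality just says that the right hand side of \eqref{formula} is non-negative. We do not determine $g$ on the remaining negative classes, and we say nothing about the question whether $K3$ contains arbitrarily negative spheres. Remark \ref{limits} shows that \eqref{formula} does not extend to all negative classes, even where it predicts a positive genus.

For $b_2^+>1$ we follow \cite{Ham} in using theorems of L\"onne and Wall to move $A$ to a normal form. The normal form is a multiple of a surface of negative square plus a torus. Parallel copies of that surface intersect negatively, and the main step is to cancel these intersections against the positive ones with the torus. For $b_2^+=1$ the diffeomorphism group is too small for such a normal form. There we use the same local model to carry out, on surfaces, a sequence of reflections in $(-1)$-classes that are not induced by diffeomorphisms of $X$. Both arguments use the circle sum of B.-H.~Li and T.-J.~Li \cite{LL2}. The idea of combining a surface in a 3-manifold $N$ with tori $S^1\times\ell$ comes from the minimal genus problem for $S^1\times N$; see \cite{Kr, FV}.

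\subsection*{Notations}
Throughout, $X$ is a minimal elliptic surface with Euler number $12n>0$ over a curve of genus $h$, so that $b_2^+=2(n+h)-1$. We write $\bar H$ for $H_2(X;\Z)$ modulo torsion. Surfaces are smooth, oriented and embedded, and share their name with their homology class. Two surfaces {\em meet positively} if they are transverse and all intersection points, possibly none, are positive. For a closed surface we put
\[
a(\Sigma)=-\chi(\Sigma)-\Sigma^2 .
\]
This number is additive when we smooth the union of two surfaces that meet positively. A connected surface has the genus in \eqref{formula} if and only if $a(\Sigma)=|K\cdot\Sigma|$.

\section{Action of the diffeomorphism group}

An isometry of $\bar H$ has {\em spinor norm one} if it preserves the orientation of maximal positive definite subspaces. Let $O_k'$ be the group of such isometries that fix $k$. We use the main theorem of \cite{Lo} and Theorem 6 of \cite{W}.

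\begin{thm}[L\"onne]
Every element of $O_k'$ is induced by an orientation preserving diffeomorphism of $X$.
\end{thm}

\begin{thm}[Wall]
For $l\geq 2$ the isometries of $lH\oplus n(-E_8)$ act transitively on primitive vectors of given square. Here $H$ is the hyperbolic plane.
\end{thm}

\begin{prop}\label{orbits}
Let $b_2^+>1$. Two classes in $\bar H$ that are primitive modulo $k$, and have the same square and the same intersection number with $k$, lie in the same orbit of $O_k'$.
\end{prop}
\begin{proof}
Choose $W$ with $W\cdot k=1$ and write $\bar H=\langle k,W\rangle\oplus\Lambda$. The lattice $\Lambda$ is even, because $K$ is characteristic and a rational multiple of $k$. Hence $\Lambda\cong lH\oplus n(-E_8)$ with $l\geq 2$. For $v\in\Lambda$ the Eichler transvection
\[
dW+B+\alpha k\longmapsto dW+(B+dv)+\left(\alpha-B\cdot v-\tfrac12 dv^2\right)k\qquad(B\in\Lambda)
\]
is an isometry fixing $k$. Scaling $v$ to zero shows that it lies in $O_k'$.

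If $dW+B+\alpha k$ is primitive modulo $k$, then $d$ is coprime to the divisibility of $B$, so a transvection makes $B$ primitive. Let $x,y$ be a standard basis of the first $H$. By Wall's theorem an isometry of $\Lambda$ takes $B$ to some $x+jy$. We can correct its spinor norm by $-1$ on the second $H$. The transvection with $v=\alpha y$ now leads to a class $dW+x+j'y$, and $j'$ is determined by the square.
\end{proof}

We next describe $X$. Up to deformation it is determined by $n$, $h$ and the multiplicities $p_j$ of the multiple fibres. It is obtained from the fibre sum of $T^2\times\Sigma_h$ with $n$ copies of $E(1)$ by logarithmic transformations; see \cite{FM} and \cite[Section 8.3]{GS}. We perform all of these in the product piece, along the same circle factor of $T^2$. This gives
\begin{equation}\label{dec}
X=(S^1\times N)\cup Z_1\cup\dots\cup Z_n .
\end{equation}
Each $Z_i$ is a copy of the simply-connected manifold $Z=E(1)\setminus\operatorname{int}\nu G$, where $G$ is a general fibre of $E(1)$. The 3-manifold $N$ is Seifert fibred over an orbifold $P$ of genus $h$ with $n$ boundary circles. Its Seifert invariants are $(p_j,b_j)$, where the $b_j$ can be any integers coprime to $p_j$. If $\chi(P)$ is the orbifold Euler characteristic, the canonical bundle formula reads
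\begin{equation}\label{can}
K=-\chi(P)\,F
\end{equation}
over the rationals. Since $X$ is minimal, $\chi(P)\leq 0$. The gluing maps in \eqref{dec} do not matter, by the following result \cite{Mat}, \cite[Section 8.3]{GS}.

\begin{thm}[Matumoto]\label{extend}
Every orientation preserving diffeomorphism of $\partial Z=T^3$ extends over $Z$.
\end{thm}

For a knot $\ell\subset N$ let $T_\ell$ be the torus $S^1\times\ell$. We orient it so that it meets a surface $\{\ast\}\times\Phi$ with the same signs as $\ell$ meets $\Phi$ in $N$. We have $F=T_f$ for a regular Seifert fibre $f$, and $T_\ell\cdot T_{\ell'}=0$ for all $\ell,\ell'$. In particular $K\cdot T_\ell=0$.

\begin{lem}\label{tori}
The map $H_1(N)\to H_2(X)$, $\ell\mapsto T_\ell$, is injective with torsion-free cokernel. Hence its image contains $k=T_\kappa$, for some $\kappa$, and all torsion classes.
\end{lem}
\begin{proof}
By excision and duality, $H_3(X,S^1\times N)=\bigoplus H^1(Z_i)=0$, and $H_2(X,S^1\times N)=\bigoplus H^2(Z_i)$ is free. Moreover $H_2(S^1\times N)=H_1(N)\oplus H_2(N)$ with $H_2(N)$ free.
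\end{proof}

\begin{lem}\label{three}
Let $\phi\in H^1(N;\Z)$ be primitive.
\begin{enumerate}
\item If $\phi$ is dual to a connected surface $\Phi$, then every $\ell\in H_1(N)$ with $\phi(\ell)\geq 0$ is represented by a knot that meets $\Phi$ in exactly $\phi(\ell)$ points.
\item If $\phi(f)>0$, then $\phi$ is dual to the connected fibre $\Phi$ of a fibration $N\to S^1$, and $\chi(\Phi)=\phi(f)\chi(P)$. On each boundary torus, $\partial\Phi$ consists of coherently oriented parallel circles. Their number is the divisibility of $\phi$ on that torus.
\item In case {\rm (2)}, if $\phi(\ell)=0$, then $\ell$ comes from $H_1(\Phi)$. There is a map $\Phi\to S^1$, constant near the boundary, whose graph is homologous to $\Phi+T_\ell$ relative to the boundary.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), cancel intersection points of opposite sign along arcs in $\Phi$, and band the resulting components together in the connected set $N\setminus\Phi$. For (2), average a closed 1-form representing $\phi$ over the circle action. The result is positive on the orbits, so it defines a fibration whose fibre covers the orbifold $P$ with degree $\phi(f)$. For (3), use the Wang sequence and $H_1(\Phi)\cong H^1(\Phi,\partial\Phi)$.
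\end{proof}

Finally we record the lower bound.

\begin{thm}[Adjunction inequality]\label{adj}
Let $A$ be a non-torsion class, and suppose that $A^2\geq 0$ or $b_2^+>1$. Then $2g(A)-2\geq A^2+|K\cdot A|$.
\end{thm}
\begin{proof}
Let $b_2^+>1$. The K\"ahler surface $X$ has simple type, $K$ is a basic class, and all basic classes are rational multiples of $F$ \cite{Br}. The claim follows from \cite{KrM, MST} if $A^2\geq 0$, and from \cite[Corollary 1.7]{OS} for surfaces of negative square and positive genus. If a sphere had $A^2<0$ and $A^2+|K\cdot A|>-2$, then one of $K\pm 2A$ would be a basic class by \cite[Theorem 1.3]{FS}. This would force $A^2=0$.

For $b_2^+=1$, Li and Liu \cite{LiLiu} prove $2g(A)-2\geq A^2+K\cdot A$ when $A^2\geq 0$ and $A$ is positive on the K\"ahler class. The latter holds for one of $\pm A$, and then $K\cdot A\geq 0$.
\end{proof}

It remains to construct connected surfaces with $a(\Sigma)=|K\cdot\Sigma|$.

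\section{Surfaces near a surface of negative square}\label{local}

Let $\Delta=\{|z|\leq R\}$ with $R$ large, and let $D=\{|w|\leq 1\}$. Choose a smooth non-increasing function $\rho$ on $[0,1]$ that equals $1$ on $[0,\frac12]$ and vanishes exactly on $[\frac34,1]$. Then
\[
\psi(w)=\rho(|w|)/w
\]
is an orientation preserving diffeomorphism from $\{0<|w|<\frac34\}$ onto $\mathbb{C}\setminus\{0\}$.

\begin{defn}
For $|t|<1$ and $|c|<2$ the {\em pole sheet} and the {\em zero sheet} in $\Delta\times D$ are
\[
\mathcal P_t=\{z=t+\psi(w)\},\qquad \mathcal Q_c=\{w=\eta(\bar z-c)\}.
\]
They are oriented by $w$ and by $z$ respectively, and $\eta>0$ is very small compared with $R^{-2}$.
\end{defn}

The pole sheet is an annulus in $\{|w|\geq 1/(R+1)\}$. It agrees with the fibre $\{t\}\times D$ near $|w|=1$, and with the complex curve $w=1/(z-t)$ near $|z|=R$. Distinct sheets are disjoint. A fibre $\{t'\}\times D$ with $|t'|<1$ meets each $\mathcal Q_c$, and each $\mathcal P_t$ with $t\neq t'$, in one positive point.

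Suppose that $\Delta\times D$ is part of a disc bundle with Euler number $-s$ over a closed connected surface $Y$. Let $Y^\circ=Y\setminus\operatorname{int}\Delta$ and parametrize $\partial Y^\circ$ by $v=R/z\in S^1$. We trivialize the bundle over $Y^\circ$ by a fibre coordinate $u$ with $u=v^{-s}w$ on the boundary. Over $\partial Y^\circ$ the sheets are given by
\begin{equation}\label{bdry}
\begin{aligned}
\mathcal P_t:&\quad u=R^{-1}v^{1-s}+tR^{-2}v^{2-s}+O(R^{-3}),\\
\mathcal Q_c:&\quad u=\eta Rv^{1-s}-\eta cv^{-s}.
\end{aligned}
\end{equation}
The error term is $O(R^{-3})$ together with its $t$-derivative, so it can be removed by an isotopy of closed braids.

A {\em cable of twist $j$} is a closed braid that is isotopic, inside a small disc around some $u_0$, to one with strands $u=u_0+c_iv^j$, where the $c_i$ are distinct. For $s=1$, any finite set of pole sheets bounds a cable of twist $+1$ around $1/R$. Any finite set of zero sheets bounds a cable of twist $-1$ around $\eta R$. Twists always refer to the boundary orientation of the surface that is to be glued in.

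\begin{lem}\label{twist}
Let $C$ be a compact connected surface with two boundary circles. For every $r$ there are $r$ disjoint sections of $C\times D$, close to the zero section, which bound a cable of twist $+1$ at one end and of twist $-1$ at the other.
\end{lem}
\begin{proof}
There is a map $\lambda\colon C\to S^1$ with degrees $+1$ and $-1$ on the two boundary circles. Take the sections $c_i\lambda$.
\end{proof}

Such a $C$ arises from any surface $\Phi$ of positive genus with connected boundary. Take two constant sections of $\Phi\times D$, and let them exchange places across a collar of a non-separating curve. This is the circle sum of \cite{LL2}. The result is a connected unbranched double cover of $\Phi$ with two boundary circles, framed by the $D$-direction.

The next proposition is an analogue for negative surfaces of a lemma of Kronheimer and Mrowka on multiples of non-negative surfaces \cite[Lemma 14]{La}. Its case $s=1$ is close to the construction in \cite{LL2} for ruled surfaces.

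\begin{prop}\label{key}
Let $Y$ and $T$ be closed connected surfaces in an oriented 4-manifold that meet positively in $r$ points. Suppose $Y^2=-s$, where either $s=2$, or $s=1$ and $Y$ has positive genus. If $m\geq 1$ and $sm\leq 2r$, then $T+mY$ is represented by a connected surface $\Sigma$ with
\[
a(\Sigma)=a(T)+m\,a(Y).
\]
\end{prop}
\begin{proof}
We arrange that $T$ meets the tubular neighbourhood of $Y$ in the fibres over points $t_1,\dots,t_r\in\Delta$ with $|t_i|<1$.

Let $s=2$ and put $p=m\leq r$. Replace the first $p$ fibres by the pole sheets $\mathcal P_{t_i}$. By \eqref{bdry} their boundaries are, up to isotopy, translates of a single section. Thus they extend to disjoint sections over $Y^\circ$. The pole sheets meet the remaining fibres in $\delta=m(r-p)$ positive points.

Let $s=1$, write $m=2j+\eps$ with $\eps\in\{0,1\}$, and put $p=j+\eps\leq r$. Replace the first $j$ fibres by pole sheets and add $j$ zero sheets. Let $C$ be the circle sum of the sections $u=1/R$ and $u=\eta R$ over $Y^\circ$, formed inside $\{|u|<2/R\}$. By Lemma \ref{twist}, $j$ parallel copies of $C$ fill in the two cables. If $\eps=1$, we also replace the fibre over $t_p$ by $\{z=t_p+3\psi(w)\}$, and extend this annulus over $Y^\circ$ by a section close to $u=3/R$. It misses the zero sheets. It meets each $\mathcal P_{t_i}$ in the single positive point where $2\psi(w)=t_i-t_p$. Each of the $m$ new sheets meets each remaining fibre once positively. So there are $\delta=m(r-p)+\eps j$ double points, all positive.

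In both cases we have an immersion of a connected surface with Euler characteristic $\chi(T)+m\chi(Y)-2p$. It differs from $T$ by a cycle of degree $m$ in the neighbourhood of $Y$, so it represents $T+mY$. Let $\Sigma$ be its smoothing. Substituting the values of $p$ and $\delta$ gives $2p+2\delta=2mr-sm(m-1)$. Together with $\Sigma^2=T^2+2mr-sm^2$ this yields
\[
a(\Sigma)=-\chi(T)-T^2+m(-\chi(Y)+s).\qedhere
\]
\end{proof}

\section{Minimal genus problem for $b_2^+>1$}

Linear circles in $T^3$ are framed by constant vector fields. Relative self-intersections refer to this framing.

\begin{lem}\label{caps}
Any $d$ coherently oriented parallel linear circles in $\partial Z$ bound a disjoint union of $\mu(d)$ discs of relative square $-1$ and $(d-\mu(d))/2$ annuli of relative square $0$.
\end{lem}
\begin{proof}
By Theorem \ref{extend} we can assume that the circles are meridians of $G$, and an isotopy of $G$ moves them to any given position. View $E(1)$ as the plane blown up in nine points. The nine exceptional curves are disjoint and meet $G$ once each. General lines through the first point give disjoint spheres of square zero, which meet $G$ twice and miss the other eight exceptional curves. Intersect a suitable union of these curves with $Z$.
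\end{proof}

\begin{prop}\label{basic}
Let $b_2^+>1$ and $d\geq 0$. There are a connected surface $\Phi\subset N$, dual to a primitive class $\phi$, and a closed connected surface $Y\subset X$ with $Y\cap(S^1\times N)=\{\ast\}\times\Phi$, such that
\[
Y\cdot k=d,\qquad a(Y)=K\cdot Y,\qquad Y^2\leq -1 .
\]
If $n\geq 2$, then $Y^2\leq -2-(n-2)\mu(Y\cdot F)$. If $d=0$, then $Y^2=-2$, and if $d>0$, then $\Phi$ is as in Lemma \ref{three}{\rm (2)}.
\end{prop}
\begin{proof}
We have $n\geq 2$ or $h\geq 1$, so $P$ contains a non-separating proper arc that misses the cone points. For $d=0$ let $\Phi$ be the annulus over this arc. Cap it off with two disjoint discs from Lemma \ref{caps}, suitably oriented. This gives a sphere $Y$ with $Y^2=-2$ and $Y\cdot F=0$.

Let $d>0$. The class $\kappa$ is primitive modulo torsion, so there is a $\phi$ with $\phi(\kappa)=d$. We may add to $\phi$ any class pulled back from the surface underlying $P$. Let $\beta_i$ be a curve on the $i$-th boundary torus that meets $f$ once. If $n\geq 2$, we arrange $\phi(\beta_1)=1$ and $\phi(\beta_i)=0$ for $1<i<n$. If $n=1$, we arrange that $\phi$ is $1$ on a lift of a non-separating closed curve. Then $\phi$ is primitive.

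Let $\Phi$ be the fibre, with $d_i\geq 1$ boundary circles on the $i$-th torus. Note that $d_i=\phi(f)$ for $1<i<n$. Cap off $\Phi$ by Lemma \ref{caps} to get $Y$. The $S^1$-direction frames $\Phi$, so $Y^2=-\sum\mu(d_i)$ and $\chi(Y)=\chi(\Phi)+\sum\mu(d_i)$. This proves the bounds on $Y^2$. By \eqref{can},
\[
a(Y)=-\chi(\Phi)=-\chi(P)\,\phi(f)=K\cdot Y.\qedhere
\]
\end{proof}

\begin{lem}\label{normal}
Let $b_2^+>1$. Suppose $A=mA_1+\alpha k$ modulo torsion, where $m\geq 1$, $A_1$ is primitive modulo $k$ and $d=A_1\cdot k\geq 0$. Let $Y$ be the surface from Proposition \ref{basic}. Then a diffeomorphism fixing $k$ modulo torsion maps $A$ to $mY+T_\ell$ for some $\ell\in H_1(N)$.
\end{lem}
\begin{proof}
Choose $\ell_1$ with $\phi(\ell_1)=1$. Then $T_{\ell_1}\cdot k=0$ and $T_{\ell_1}\cdot(Y+jT_{\ell_1})=1$, so every class $Y+jT_{\ell_1}$ is primitive modulo $k$. Since $A_1^2\equiv K\cdot A_1=K\cdot Y\equiv Y^2 \bmod 2$, one of these classes has square $A_1^2$. By Proposition \ref{orbits} and L\"onne's theorem, a diffeomorphism maps $A$ to $mY+mjT_{\ell_1}+\alpha k$ plus a torsion class. Now apply Lemma \ref{tori}.
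\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $b_2^+>1$]
We can assume $A\cdot k\geq 0$. If $A$ is a multiple of $k$ modulo torsion, then it is represented by a torus by Lemma \ref{tori}. Otherwise we can assume $A=mY+T_\ell$ by Lemma \ref{normal}.

As long as $Y^2\leq -3$, smooth the union of $Y$ with a new torus of class $T_{\ell_1}$ that meets it once, and replace $\ell$ by $\ell-m\ell_1$. We use pairwise disjoint knots for these tori. Each step raises $Y^2$ by $2$ and preserves $a(Y)=K\cdot Y$. We end with $Y^2=-s$, where $s\in\{1,2\}$. If $s=1$, then $-\chi(Y)=K\cdot Y-1\geq -1$, so $Y$ has positive genus.

Put $r=\phi(\ell)$. Then $A^2=m(2r-sm)$, so $A^2\geq 0$ means $sm\leq 2r$. By Lemma \ref{three}(1), a knot representing $\ell$ and disjoint from the previous ones gives a torus that meets $Y$ positively in $r$ points. Proposition \ref{key} yields a connected surface in the class $A$ with $a(\Sigma)=m\,a(Y)=K\cdot A$. Its genus is minimal by Theorem \ref{adj}.
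\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
Assume $A\cdot k\geq 0$. The square of $mA_1+\alpha k$ is divisible by $m$, and by $4$ if $m=2$. So a class of square $-1$ or $-2$ is primitive modulo $k$. In all cases we can therefore assume $A=Y+T_\ell$, with $Y$ as in Proposition \ref{basic}. The bounds in that proposition and the congruence $A^2\equiv Y^2\bmod 2$ give $A^2\geq Y^2$, that is, $\phi(\ell)\geq 0$.

If $\phi(\ell)>0$, smooth the union of $Y$ and $T_\ell$. If $\phi(\ell)=0$ and $A\cdot k>0$, replace $\Phi$ by the graph from Lemma \ref{three}(3). In both cases we get a connected surface with $a(\Sigma)=K\cdot A$.

There remains the case $A\cdot k=0$, $A^2=-2$. Take an arc in $N$ with both ends on one boundary torus. Its product with $S^1$, capped off with two discs, is a sphere $S$ with $S^2=-2$ and $S\cdot k=0$. By Proposition \ref{orbits} and Lemma \ref{tori} we can assume $A=S+T_\tau$ for a torsion class $\tau$. Band summing the arc with a knot representing $\tau$ gives a sphere in this class. Theorem \ref{adj} completes the proof.
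\end{proof}

\begin{rem}\label{limits}
The constant $-2$ is optimal, because \eqref{formula} gives $-1$ for classes of square $-4$ orthogonal to $K$. The formula can also fail badly where it is positive. In $E(3)$, where $K=F$, choose $A=2A_1$ with $A_1\cdot F=4j$ and $A_1^2=-2j$ for some $j>0$. Then \eqref{formula} would give genus $1$. But Rokhlin's inequality $b_2+2g(A)\geq|\sigma-\frac12A^2|$ \cite{Ro} gives $g(A)\geq 2j-29$.
\end{rem}

\section{Minimal genus problem for $b_2^+=1$}

Now $n=1$ and $h=0$, so $X=(S^1\times N)\cup Z$ and $b_1(N)=1$. Let $\phi$ be the generator of $H^1(N;\Z)$ with $\phi(f)>0$. Let $\Phi$ be the fibre from Lemma \ref{three}, and $q$ its number of boundary circles.

\begin{lem}
The Seifert invariants can be chosen so that $q\in\{1,2\}$.
\end{lem}
\begin{proof}
The group $H_1(N)$ has generators $f,x_j$ and relations $p_jx_j+b_jf=0$. The boundary torus carries the basis $f$, $\sum x_j$. With $L=\operatorname{lcm}(p_j)$ we get $\phi(f)=L$ and $q=\gcd(L,\sum b_jL/p_j)$.

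For a prime $p$ dividing $L$, pick $i$ such that $p$ does not divide $L/p_i$. Impose $b_j\equiv 1\bmod p^2$ for $j\neq i$ and $b_i\equiv\pm 1\bmod p^2$. The two resulting sums differ by $2L/p_i$ modulo $p^2$. So one of them is not divisible by $p$ if $p$ is odd, and not divisible by $4$ if $p=2$. The Chinese remainder theorem combines these choices.
\end{proof}

If $q=2$, put $C=\Phi$. If $q=1$, then $\Phi$ has positive genus because $\chi(\Phi)\leq 0$, and we let $C$ be the circle sum of two copies of $\Phi$.

Write $\partial N=\sigma\times\gamma$ as a product of circles, with $\gamma$ parallel to $\partial\Phi$. By Theorem \ref{extend} we can assume that $(S^1\times\sigma)\times\gamma$ is glued factor by factor to $G\times\partial D^2=\partial\nu G$, so that $\Phi$ takes the place of $q$ positive normal discs of $G$.

Let $M\subset H_2(E(1))$ consist of the classes whose intersection number with $G$ is divisible by $q$. Represent such a class by a surface $\Gamma$ that meets $\nu G$ in normal discs of one sign. Replace these discs by parallel copies of $\Phi$, attached through annuli $(\text{arc})\times\gamma$ in a collar $G\times I\times\gamma$. This gives a closed surface $\hat\Gamma\subset X$. Generic arcs in $G\times I$ are disjoint, so $\hat\Gamma\cdot\hat\Gamma'=\Gamma\cdot\Gamma'$. Since $b_2(X)=10$, this embeds $M$ isometrically in $\bar H$ and identifies the rational second homology of $E(1)$ and $X$. Intersection numbers with the $\hat\Gamma$ show that
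\[
k=G/q,\qquad K=c\,G\quad\text{with } c=-\chi(\Phi)/q .
\]
Both $H_2(E(1))$ and $\bar H$ are unimodular, so $M$ has index $q$ in $\bar H$. Therefore $\bar H=M+\Z k$.

Let $A$ be a non-torsion class with $A^2\geq 0$ and $A\cdot k\geq 0$. If $A\cdot k=0$, then $A$ is a multiple of $k$ modulo torsion and is represented by a torus. So let $A\cdot k>0$. Modulo torsion we can write
\[
A=A'+\tfrac{\eps}{2}G,\qquad A'\in M,\quad \eps\in\{0,1\},
\]
where $\eps=0$ if $q=1$. We first build a surface in $Z$ and then close it up in $S^1\times N$.

Give $E(1)$ the complex structure of a general pencil of cubics, so that all fibres are irreducible. Its $(-1)$-curves are the sections. By the cone theorem, the sections and $G$ generate the closed cone of curves.

\begin{lem}\label{word}
There are sections $E_1,\dots,E_l$ and integral classes $A_0',\dots,A_l'=A'$ such that $A_0'$ is nef (possibly zero), $(A_0')^2+\eps A_0'\cdot G=A^2$, and
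\[
r_j:=A_{j-1}'\cdot E_j\geq 0,\qquad A_j'=A_{j-1}'+(2r_j+\eps)E_j .
\]
Between any two occurrences of a section in this list there is a different section that intersects it.
\end{lem}
\begin{proof}
If $A\cdot E<0$ for a section $E$, replace $A$ by its reflection $A+2(A\cdot E)E$. This preserves the square, the closed forward cone and the coset of $H_2(E(1))$. It lowers $A\cdot G$ by a positive integer. Since $A\cdot G$ stays non-negative, we arrive at a class $A_0=A_0'+\frac\eps2G$ that is non-negative on $G$ and on all sections. By integrality so is $A_0'$, which is therefore nef.

Reading the reflections backwards gives classes $A_j=A_j'+\frac\eps2G$ with $A_{j-1}\cdot E_j>0>A_j\cdot E_j$, and the formulas follow. Reflections in sections disjoint from $E_j$ do not change the intersection number with $E_j$. This proves the last claim.
\end{proof}

Put $d_0=A_0'\cdot G$. If $d_0=1$, then $A_0'=E+\alpha G$ with a section $E$, and $\alpha\geq 1$ because $A_0'$ is nef. Consider the finitely many sections $E_j$, together with $E$ if $d_0=1$. After a small perturbation they meet each other only in positive double points, away from $\nu G$, and are normal discs in and near $\nu G$. We call their parts in $Z$ the {\em walls} and denote them by the same letters. A tubular neighbourhood of a wall has the form $\Delta\times D$ from Section \ref{local} with $s=1$, where $u$ is a local coordinate on $G$. All surfaces below avoid the double points of the walls.

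\begin{lem}\label{start}
The class $A_0'$ has a representative that meets $\nu G$ in $d_0$ positive normal discs and whose part $\Sigma_0$ in $Z$ meets all walls positively and has $\chi(\Sigma_0)=-(A_0')^2$. If $d_0=0$, then $\Sigma_0$ is a possibly empty union of fibres close to $G$. If $d_0>0$, then $\Sigma_0$ is connected or is a union of annuli.
\end{lem}
\begin{proof}
If $d_0=0$, then $A_0'$ is a non-negative multiple of $G$. If $d_0=1$, take $\alpha$ fibres. In a neighbourhood of the wall $E$ replace one of their normal discs by a pole sheet, and smooth its $\alpha-1$ intersections with the others. The result is connected and has $\chi=1-2\alpha$.

If $d_0\geq 2$, then the nef class $A_0'$ is base point free by \cite[Theorem III.1]{Har}. Take a general member, chosen before the perturbation of the sections. It is smooth and transverse to them and to $G$. It is connected unless it has square zero, in which case its components are spheres that meet $G$ twice. The adjunction formula gives $\chi(\Sigma_0)$.
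\end{proof}

Adding zero sheets along a wall creates negative intersections with that wall, which would prevent us from using it again. We keep track of them as follows.

\begin{defn}
Let $E'$ and $E$ be walls through a double point $x$. The intersections of a surface $\Sigma$ with $E'$ are {\em collected at $x$} if they lie in a bidisc $\{|\zeta|\leq 1,|w|\leq 1\}$ around $x$ with the following properties. The bidisc meets the walls only in $E=\{w=0\}$ and $E'=\{\zeta=0\}$, with the complex orientations. It meets $\Sigma$ in graphs $\zeta=f_i(w)$, oriented by $w$, with $|f_i|<1$ and
\begin{equation}\label{tilt}
\operatorname{Re}\,(wf_i(w))>0\quad\text{for } |w|\geq\tfrac12 .
\end{equation}
\end{defn}

\begin{lem}\label{step}
Let $\Sigma\subset Z$ meet the wall $E$ positively in $r$ points. Suppose that every other wall that intersects $E$ either meets $\Sigma$ positively, or has its intersections with $\Sigma$ collected at a point of $E$, and that these bidiscs are disjoint. Then we can change $\Sigma$ in an arbitrarily small neighbourhood of $E$ and the bidiscs, replacing $r$ discs by annuli and adding $r+\eps$ discs, so that:
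\begin{enumerate}
\item The annuli add a cable of twist $+1$ to the boundary, and the discs add a cable of twist $-1$. The two cables lie over disjoint small discs in $G$ that miss the walls.
\item Every other wall that intersects $E$ meets the new surface positively.
\item The intersections with $E$ are collected at any prescribed double point on $E$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose the neighbourhood $\Delta\times D$ of $E$ so that the other walls are fibres and the bidiscs are $\{|z-z_0|\leq\delta\}\times D$, with $z=z_0+\delta\zeta$, for various centres $z_0$. We arrange that $\Sigma$ consists of fibres outside the bidiscs, and that all of this lies over $\{|z|<1\}$. By changing the coordinate $z$ we can make $\delta$ arbitrarily small, keeping the centres and these fibres fixed.

Then $\Sigma\cap(\Delta\times D)$ consists of $r$ disjoint graphs $z=\varphi_i(w)$, where $\varphi_i$ is constant or equals $z_0+\delta f_i$. We can assume that the $f_i$ are constant on $\{|w|\leq\frac14\}$, by composing them with one self-map of $D$ that is the identity for $|w|\geq\frac12$. Replace the graphs by the annuli
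\[
z=\varphi_i(w)+\psi(w).
\]
These are disjoint, lie in $\{|w|\geq 1/(R+1)\}$, and agree with pole sheets near $|z|=R$. Add $r+\eps$ zero sheets. Then (1) follows from \eqref{bdry}.

Consider a fibre $\{z'\}\times D$ belonging to a wall. It meets each zero sheet once positively. It meets an annulus once positively if $\varphi_i$ is constant. For small $\delta$ the same is true if $\varphi_i=z_0+\delta f_i$ with $z_0\neq z'$. If $z_0=z'$, there is no intersection at all, because
\[
\operatorname{Re}\big(w(\delta f_i(w)+\psi(w))\big)=\delta\operatorname{Re}\,(wf_i(w))+\rho(|w|)>0 .
\]
Indeed, $\rho=1$ for $|w|\leq\frac12$, and \eqref{tilt} applies for $|w|\geq\frac12$. This proves (2).

Let the prescribed double point be $(z_*,0)$, and choose $b>0$ so small that $\{|z-z_*|\leq b\}$ contains no other one. Take the zero sheets $w=\eta(\bar z-\bar z_*-bc_i)$ with distinct $c_i$ and $0<|c_i|<\frac12$. Put $w'=(z-z_*)/b$ and $\zeta'=w/(2\eta b)$. The bidisc $\{|\zeta'|,|w'|\leq 1\}$ misses the annuli and contains all intersections with $E$. In it the zero sheets are $\zeta'=\frac12(\bar w'-c_i)$, which satisfy \eqref{tilt}. This proves (3).
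\end{proof}

\begin{prop}\label{inZ}
Starting from $\Sigma_0$, Lemma \ref{step} can be applied to $E_1,\dots,E_l$ in turn, with $r=r_j$ in the $j$-th step. The resulting surface $\Sigma_l$ has
\[
\chi(\Sigma_l)=-(A_0')^2+\eps l .
\]
Capping off each cable inside $\nu G$, over its own disc in $G$, gives a cycle in the class $A'$.
\end{prop}
\begin{proof}
Let $j'$ be the first index after $j$ such that $E_{j'}\neq E_j$ intersects $E_j$, and choose $x_j\in E_j\cap E_{j'}$. By Lemma \ref{word}, $E_j$ does not recur before $j'$. If $j'$ does not exist, then $E_j$ is disjoint from all later sections, and we forget this wall after step $j$. Otherwise we prescribe the point $x_j$ in step $j$.

We claim that after $i$ steps the walls are of two kinds. For $j\leq i<j'$ the intersections with $E_j$ are collected at $x_j$, in pairwise disjoint bidiscs. All other remaining walls meet $\Sigma_i$ positively. This holds for $i=0$. If it holds for $i$, then $E_{i+1}$ is of the second kind. A wall $E_j$ of the first kind with $j'>i+1$ is disjoint from $E_{i+1}$, and so is its bidisc. We leave these untouched. If $j'=i+1$, then $x_j\in E_{i+1}$. Thus Lemma \ref{step} applies and restores the claim.

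We take each neighbourhood so thin that the new cables are disjoint from the discs carrying the earlier ones. Inductively, the capped off $\Sigma_{j-1}$ represents $A_{j-1}'$ and the caps miss the section $E_j$. So $\Sigma_{j-1}$ meets the wall $E_j$ in $r_j$ points. Step $j$ then adds $(2r_j+\eps)E_j$ to the class and $\eps$ to the Euler characteristic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $b_2^+=1$]
We close up $\Sigma_l$ by pieces in $S^1\times N$. Each piece lies near its own fibre of $N\to S^1$, and all these fibres are close to $\Phi$. In a collar of $\partial N$ we move the cables to the boundaries of the pieces along disjoint arcs in $G\times I$.

{\em The case $\eps=0$.} Fill in the two cables from step $j$ with $r_j$ copies of $C$, using Lemma \ref{twist}. If $\Sigma_0$ consists of several annuli, join them in a chain by copies of $C$, leaving two boundary circles free. Fill in the remaining boundary circles of $\Sigma_0$ with copies of $\Phi$. This is possible because $q$ divides $A'\cdot G$.

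{\em The case $\eps=1$.} Here $q=2$. A {\em block of size $r$} is a cable of twist $+1$ with $r$ strands together with a cable of twist $-1$ with $r+1$ strands. Each boundary circle of $\Sigma_0$ is a block of size $0$. So $\partial\Sigma_l$ consists of $d_0+l$ blocks. This number is even, because the total number $A'\cdot G$ of strands is even. Group the blocks in pairs. Represent $k$ by a torus $T_\kappa$ that meets $\Phi$ in one positive point.

For a pair of blocks of sizes $r$ and $r'$, take a copy of $\Phi$ with boundary circles $\partial_1,\partial_2$ and neighbourhood $\Phi\times D$. In it $T_\kappa$ is the fibre over the centre of a disc $\Delta\subset\Phi$. Replace this fibre by $\mathcal P_0$, whose boundary over $\partial\Delta$ is $w=v/R$. Remove two small discs with centres $w_1,w_2$ from $\{|w|\leq 1/R\}$ to get a pair of pants. Continue $\mathcal P_0$ over $\Phi\setminus\operatorname{int}\Delta$ as the graph of a degree one map to this pair of pants, which takes $\partial_i$ once negatively around $w_i$. Let $\lambda\colon\Phi\to S^1$ have degree $+1$ on $\partial_1$ and $-1$ on $\partial_2$. Add $r$ sections $w_1+c_i\bar\lambda$ and $r'$ sections $w_2+c_i\lambda$, with small distinct $c_i$.

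These sheets are disjoint. Over $\partial_1$ they bound cables with $r+1$ strands of twist $-1$ and $r'$ strands of twist $+1$. Over $\partial_2$ they bound cables with $r$ strands of twist $+1$ and $r'+1$ strands of twist $-1$. So they fill in the two blocks.

{\em Class and Euler characteristic.} Let $\Sigma$ be the resulting closed surface. The part of any $\hat\Gamma$ in $S^1\times N$ can be chosen to meet $\Sigma$ only in $T_\kappa$. Hence $\Sigma=A'+\eps k=A$ modulo torsion. The pieces contribute $\chi(\Phi)/q=-c$ for each of the $A\cdot G$ strands. For $\eps=1$ each pair of blocks contributes a further $-2$. Therefore
\[
-\chi(\Sigma)=(A_0')^2-\eps l+c\,A\cdot G+\eps(d_0+l)=A^2+K\cdot A .
\]

{\em Connectedness and torsion.} The annuli of step $j$ are attached to $\Sigma_{j-1}$. Each disc of step $j$ is joined to such an annulus or to $T_\kappa$. By induction, every component of $\Sigma$ contains $T_\kappa$ or a component of $\Sigma_0$, with some discs removed. If $d_0>0$, the choices above therefore make $\Sigma$ connected. By Lemma \ref{tori} we have $A=\Sigma+T_\tau$ with $\tau\in H_1(N)$ a torsion class, so $\phi(\tau)=0$.

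If $\eps=0$ and $d_0>0$, one of the pieces is a single copy of $\Phi$. We replace it by the graph from Lemma \ref{three}(3), and we are done.

Otherwise, extend $N$ by a collar inside $Z$ that contains the fibres forming $\Sigma_0$ if $d_0=0$. These fibres have the form $S^1\times\sigma$. Choose a fibre $\Phi_*$ of the extended $N$ away from the walls and the cables, and away from the pieces. One of its boundary circles corresponds to a circle $S^1\times\{\ast\}$ in $G$. This circle does not separate $G$, so we can assume that the cables were moved without crossing it. Remove from $\Phi_*$ a collar of its other boundary circle, if there is one, and let $U$ be a thin neighbourhood of the rest.

Then $U$ is connected and contains a knot representing $\tau$. The surface $\Sigma$ meets $S^1\times U$ in annuli $S^1\times(\text{arc})$, which lie in $T_\kappa$ or in the fibres forming $\Sigma_0$. Their core circles are non-separating in $\Sigma$, and every component of $\Sigma$ contains one. A band sum in $U$ of two arcs belonging to different components is a circle sum. It joins these components and leaves non-separating core circles, without changing the class or the Euler characteristic. In this way we make $\Sigma$ connected. A last band sum with the knot $\tau$ adds $T_\tau$.

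We have found a connected surface in the class $A$ with $a(\Sigma)=K\cdot A$. Its genus is minimal by Theorem \ref{adj}.
\end{proof}

\end{document}
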